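\documentclass[english]{scrartcl}

\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\title{Stabilization of Nonholonomic Systems by Output-Dependent Approximations of Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely a control-affine system under static time-varying output feedback can follow a Lie bracket extended system. The known estimates whose error vanishes on the target set assume that all vector fields of the approximating system vanish there. This excludes exponential stability for driftless nonholonomic systems. We remove the assumption by letting the frequencies depend on the measured output $y$, and we obtain global approximations with an arbitrary error profile. A nondegenerate minimum of the output with value zero can be stabilized exponentially by inputs of size $y^{(1-d)/2}$, where $d$ is the number of steps of the derived flag. For driftless systems with a regular flag, this exponent is optimal even among open-loop controls. Finally, every bracket-generating driftless system can be stabilized at such a minimum in finite time by a continuous periodic feedback that depends only on time and on $y$.
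\end{abstract}

\section{Introduction}
Let a control-affine system
\begin{align}
\dot x & \ = \ g_0(t,x)+\sum_{k=1}^p u_k\,g_k(x), \label{eq:plant}\\
y & \ = \ \psi(x) \nonumber
\end{align}
be given on a smooth manifold $M$, and suppose that only the scalar output $y\ge0$ can be measured. The task is to drive the state to the set $E$ on which $\psi$ takes its minimum value $0$. We admit only static output feedback $u=u(t,y)$. Such a controller has a clock but no memory, and it cannot distinguish two states on the same level set of $\psi$.

One approach rests on the fact that fast oscillating inputs make a system follow an \emph{extended system}, in which Lie brackets of its vector fields appear \cite{KJ,Liu}. If the approximation is uniform on compact sets, then asymptotic stability of the extended system is inherited in a practical sense, that is, up to a residual error \cite{MA}. In \cite{Durr}, this principle is used for extremum seeking. The bracket $[\psi g_k,g_k]=-(g_k\psi)g_k$ points in a descent direction, although only values of $\psi$ are fed back.

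Suttner \cite{S} shows how to avoid the residual error. His main result \cite[Theorem~5.8]{S} concerns systems $\dot x=f_0+\sum_iu_i^j(t)f_i$ under a suitably convergent sequence of open-loop inputs. On compact sets and compact time intervals, it bounds the distance to the extended system by $\varepsilon\,b(x_0)$, where $x_0$ is the initial state and $b$ is a locally Lipschitz weight. The assumption is that $f_0$, all $f_i$, and some of their derivatives are locally bounded by multiples of $b$. If $b$ is the distance to $E$, then exponential stability is inherited exactly. For \eqref{eq:plant}, this yields a feedback with $|u|\le C\sqrt y$ that stabilizes a nondegenerate minimum exponentially if the $g_k$ span the tangent space; see also \cite{SD,GZE}. A global version for brackets of length two is proved in \cite{WGE}, under global Lipschitz conditions and again for vector fields that vanish at the target. Practical exponential stability at flat minima is obtained in \cite{GE}. In \cite{S19}, the frequency is raised by an additional controller state.

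The vanishing assumption is a serious obstacle for nonholonomic systems. Suppose that $g_0=0$ and that the $g_k$ do not span the tangent space at the target $x=0$. Then some linear coordinate $w$ satisfies $|\dot w|\le C|x|\,|u|$. If $|u|\le C|x|$, an exponentially stable solution changes $w$ only by $O(|x_0|^2)$, so it cannot reach the target in general (cf.~\cite{MM}). Accordingly, the unicycle example in \cite{S} stabilizes positions but not orientations. Extremum seeking for nonholonomic systems is developed further in \cite{S20,Sthesis,GZ}. As far as we know, the general results are of practical type. The scheme in \cite{GZ} is dynamic, uses the full state, and needs brackets of length two to span; its authors ask whether it can yield asymptotic stability in the sense of Lyapunov. Much more is known for state feedback \cite{C92,C95,MM,MPS,GHZ} and for dynamic output feedback \cite{C94}.

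The present paper makes three contributions. First, we remove the boundedness assumptions of \cite[Theorem~5.8]{S} by letting the inputs depend on $y$ (Theorem~\ref{thm:A}). The approximation is global, the weight is an arbitrary positive continuous function on $M\setminus E$, and the class of limit systems is larger. For a controllable and observable system, this class contains every smooth vector field. Second, we determine how large the inputs must be. If brackets of nesting depth $d$ span the tangent space at a nondegenerate minimum, then inputs of size $y^{(1-d)/2}$ give exponential stability (Theorem~\ref{thm:B} and Corollary~\ref{cor:LUES}). The case $d=0$ is the size $\sqrt y$ of \cite{S}. A matching lower bound holds for driftless systems with a regular derived flag (Theorem~\ref{thm:lower}). This bound shows that a continuous feedback must allow an overshoot that is not linear in the initial error. Our third result is that nothing else has to be given up. Every bracket-generating driftless system is stabilized at a nondegenerate minimum in finite time by a continuous periodic feedback $u(t,y)$ (Theorem~\ref{thm:C}). The local feedback laws of the last two results use no model of the plant. Apart from the depth or length of the brackets and the index of one control vector field that is nonzero at the minimum, they only involve finitely many sufficiently large or small constants.

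Section~\ref{sec:2} fixes the notation. Section~\ref{sec:3} contains the convergence results, and Section~\ref{sec:4} applies them to stabilization. Three longer proofs are given in the appendix.

\section{Feedback laws, words, and brackets}\label{sec:2}
Let $M$ be a connected smooth manifold, and let $\dist$ be a Riemannian distance on $M$. The function $\psi\colon M\to[0,\infty)$ is smooth and proper with nonempty zero set $E$, and $M_>:=M\setminus E$. On compact sets, we have $|\dd\psi|\le C\sqrt\psi$, and $\sqrt\psi$ is Lipschitz continuous \cite{Lerner}. We say that $\psi$ has a \emph{nondegenerate minimum} at $x^*$ if $E=\{x^*\}$ and the Hessian at $x^*$ is positive definite.

The control vector fields $g_1,\ldots,g_p$ are smooth. A time-varying vector field is \emph{admissible} if it is measurable in $t$, and locally bounded and locally Lipschitz continuous in $x$ uniformly in $t$. The drift $g_0$ is admissible. It is \emph{small near $E$} if $|g_0(t,x)|\le C\sqrt{\psi(x)}$ on compact subsets of $M$.

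A \emph{feedback law} is a smooth map $u\colon\R\times(0,\infty)\to\R^p$ such that $u$ and $\partial_yu$ are bounded on $\R\times J$ for every compact $J\subset(0,\infty)$. We put $u(t,0):=0$ and write $\Phi_u(t,t_0,x_0)$ for the flow of \eqref{eq:plant} under $u(t,\psi(x))$. The \emph{length} of a trajectory is the integral of $|u|$ along it. A point $x^*$ is \emph{locally uniformly exponentially stable} (LUES) if there are $\lambda,\mu>0$ such that $\dist(x(t),x^*)\le\lambda\e^{-\mu(t-t_0)}\dist(x(t_0),x^*)$ for $t\ge t_0$ and all solutions that start near $x^*$.

\begin{definition}
A \emph{word} is a finite sequence of pairs $(k_i,h_i)$, where $k_i\in\{1,\ldots,p\}$ and $h_i\colon[0,\infty)\to\R$ is smooth and bounded. To run the word means to follow the vector fields $h_i(\psi)g_{k_i}$ in turn, each for one unit of time. Its \emph{cost} is $\sum_i\sup|h_i|$. It is \emph{constant} if all $h_i$ are constant, and it \emph{vanishes below $s$} if all $h_i$ vanish on $[0,s^2]$.
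\end{definition}
We use the same letter for a word and for the resulting map. The maps obtained by stopping early are its \emph{intermediate maps}. Reversing the order and the signs gives a word for the inverse map. The cost bounds the length of every trajectory. In the absence of drift, a word can be run in any time interval $I$ by a smooth input $u(t,y)$ that vanishes near the endpoints of $I$ and satisfies $|u|\le2\,\mathrm{cost}/|I|$. For this, give each pair a share of $I$ proportional to $\sup|h_i|$ and multiply by a bump function.

The \emph{length} of an iterated Lie bracket of the $g_k$ is its number of factors. The finite sets $\mathcal B_d$ of formal brackets of \emph{depth} at most $d$ are defined by
\[
\mathcal B_0:=\{g_1,\ldots,g_p\},\qquad \mathcal B_{d+1}:=\mathcal B_d\cup\{[A,B] \mid A,B\in\mathcal B_d\}.
\]
The distributions $\mathcal D_d$ spanned by $\mathcal B_d$ form the \emph{derived flag}. The flow of a vector field $Y$ is denoted by $\e^{sY}$.

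\section{Convergence results for control-affine systems}\label{sec:3}

\subsection{A class of limit vector fields}
Let $\mathcal L$ be the Lie algebra generated by $g_1,\ldots,g_p$. Let $\mathcal O$ be the algebra generated by $1$, $\psi$, and the iterated Lie derivatives of $\psi$ along the $g_k$.
\begin{definition}
We denote by $\mathcal X$ the set of smooth vector fields on $M_>$ that are locally uniform limits of finite sums $\sum_i\phi_iW_i$ with $\phi_i\in\mathcal O$ and $W_i\in\mathcal L$.
\end{definition}
By the Stone--Weierstrass theorem, $\mathcal X$ is stable under multiplication by smooth functions of finitely many elements of $\mathcal O$. If $\mathcal L$ spans every tangent space of $M_>$ and $\mathcal O$ separates the points of $M_>$, then $\mathcal X$ contains all smooth vector fields on $M_>$.

In this subsection and the next, we regard $M_>$ as a closed submanifold of a Euclidean space with norm $|\cdot|$, and $\|\cdot\|$ is the supremum norm. Let $J$ be an open interval with compact closure in $(0,\infty)$, and let $K_J:=\psi^{-1}(\bar J)$. A \emph{$J$-word} is a word whose functions have compact support in $J$. Its \emph{excursion} is the largest distance between two points of one of its trajectories. Let $\mathcal A_J$ be the set of smooth vector fields $Y$ that vanish outside $K_J$ and have the following property: for all $s\in\R$ and $\varepsilon>0$, there is a $J$-word $P$ with $\|P-\e^{sY}\|\le\varepsilon$ and excursion at most $|s|\,\|Y\|+\varepsilon$. The next lemma is the usual saturation argument \cite{Jurdjevic}.

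\begin{lemma}\label{lem:closure}
The set $\mathcal A_J$ is a Lie algebra. It contains $h(\psi)g_k$ for $h\in C_c^\infty(J)$, and it contains every smooth uniform limit of its elements.
\end{lemma}
\begin{proof}
The claims about $h(\psi)g_k$ and scalar multiples are clear. The claim about limits follows from Gronwall's inequality with the Lipschitz constant of the limit. Next, let $Z$ be smooth and zero outside $K_J$, and suppose that there are $J$-words $Q_s$ with $\|Q_s-\e^{sZ}\|=o(s)$ and excursion $o(1)$ as $s\to0$. For fixed $s$, the maps $(Q_{s/n})^i$ differ from $\e^{(is/n)Z}$ by $o(1)$ as $n\to\infty$, uniformly in $i\le n$. Hence $Z\in\mathcal A_J$. For $X,Y\in\mathcal A_J$, this criterion applies to $X+Y$ and $[X,Y]$, because
\[
\e^{sX}\e^{sY}=\e^{s(X+Y)}+O(s^2),\qquad \e^{-sY}\e^{-sX}\e^{sY}\e^{sX}=\e^{s^2[X,Y]}+O(s^3),
\]
and the left-hand sides are uniform limits of $J$-words with excursion $O(s)$. Negative times for $[X,Y]$ are obtained by exchanging $X$ and $Y$.
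\end{proof}

The Lie bracket $[h(\psi)g_1,g_2]$ is not a multiple of $[g_1,g_2]$, since it contains a derivative of $h$. The following result shows that such terms can be cancelled in the limit. The combination of Lie brackets with polynomial approximation is familiar from ensemble control \cite{Chen}. For state feedback, see \cite{AC}.
\begin{proposition}\label{prop:module}
For all $X\in\mathcal X$, all $J$, and all $h\in C_c^\infty(J)$, we have $h(\psi)X\in\mathcal A_J$.
\end{proposition}
\begin{proof}
Let $\mathcal M$ be the vector space of smooth vector fields on $M_>$ with the asserted property. It contains the $g_k$. It is stable under multiplication by smooth functions of $\psi$ and under smooth locally uniform limits. Let $A,B\in\mathcal M$ and $h\in C_c^\infty(J)$, and let $\chi\in C_c^\infty(J)$ be equal to $1$ near the support of $h$. Then
\[
[\chi(\psi)A,\,h(\psi)\psi B]-[\chi(\psi)\psi A,\,h(\psi)B] \ = \ h(\psi)\big((A\psi)B+(B\psi)A\big).
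\]
Thus $\mathcal M$ is closed under the product $A\ast B:=(A\psi)B+(B\psi)A$. Write $\alpha:=A\psi$. From $A\ast(\alpha^nA)=2\alpha^{n+1}A$, we get $\alpha^nA\in\mathcal M$ for all $n\ge0$. Hence $\mathcal M$ contains
\[
C_n:=(\alpha^nA)\ast B=\alpha^{n+1}B+\alpha^n(B\psi)A\qquad\text{and}\qquad \tfrac32C_{n+1}-\tfrac12A\ast C_n=\alpha^{n+2}B.
\]
So $q(\alpha)B\in\mathcal M$ for every polynomial $q$ without linear term. These polynomials form a unital algebra that separates points, and therefore they approximate the identity uniformly on compact intervals. It follows that $(A\psi)B\in\mathcal M$. Now
\[
h(\psi)[A,B] \ = \ [\chi(\psi)A,\,h(\psi)B]-h'(\psi)(A\psi)B
\]
shows that $\mathcal M$ is a Lie algebra, so $\mathcal L\subseteq\mathcal M$. Finally, the smooth functions $\phi$ with $\phi\mathcal M\subseteq\mathcal M$ form an algebra that contains $1$ and $\psi$. It is stable under Lie derivatives along $A\in\mathcal M$, because $(A\phi)B=[A,\phi B]-\phi[A,B]$. Hence it contains $\mathcal O$, and $\mathcal X\subseteq\mathcal M$.
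\end{proof}

\subsection{A convergence result without boundedness assumptions}
Let $X_1,\ldots,X_m\in\mathcal X$, and let $v_1,\ldots,v_m\colon\R\to\R$ be measurable and bounded. We consider on $M_>$ the system
\begin{equation}\label{eq:limit}
\Sigma^\infty\colon\qquad\dot x \ = \ g_0(t,x)+\sum_{i=1}^mv_i(t)\,X_i(x)
\end{equation}
with flow $\Phi^\infty$. It is \emph{uniformly forward complete} if, for every compact $K\subset M_>$ and every $T>0$, there is a compact $K'\subset M_>$ such that each solution that starts in $K$ at any time $t_0$ exists and stays in $K'$ on $[t_0,t_0+T]$. This holds, for instance, if $|\dot y|\le Cy$ along the solutions. We first approximate a single term on a single set $K_J$.

\begin{lemma}\label{lem:shell}
Let $f$ be admissible on $M_>$, let $v$ be measurable and bounded, and let $Y\in\mathcal A_J$. Suppose that all solutions of $\dot x=f+vY$ that start in $K_J$ stay in a fixed compact set $K'$ for the time $T$. Then, for every $\eta>0$, there is a feedback law $u$ that vanishes for $y\notin J$ such that the solutions of $\dot x=f+\sum_ku_kg_k$ that start in $K_J$ exist for the time $T$ and stay within distance $\eta$ of the former solutions. It vanishes for $t$ near $\Z$, and it is $1$-periodic if $v$ is.
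\end{lemma}
\begin{proof}
We may assume $\eta\le1$ and cut off $f$ outside the $1$-neighborhood of $K'$, so that it is bounded and Lipschitz continuous. Let $1/\tau$ be a large integer, and let $I_i:=[i\tau,(i+1)\tau]$. Round $\int_{I_i}v$ down to $s_i\in\tau^2\Z$. For each of the finitely many values of $s_i$, choose a $J$-word with excursion $O(\tau)$ that differs from $\e^{s_iY}$ by at most $\tau^2$. Run this word in the first $\tau'\le\tau^2$ time units of $I_i$. The time integral of the Lipschitz constant of the resulting vector field does not depend on $\tau'$. Hence, by Gronwall's inequality, $f$ changes the trajectories during the run by at most $\tau^2$ if $\tau'$ is small enough. Over $I_i$, both systems therefore map $x$ to
\[
x+\int_{I_i}f(t,x)\,\dd t+s_iY(x)+O(\tau^2),
\]
and over a part of $I_i$, both move by $O(\tau)$. The accumulated error is $O(\tau)$.
\end{proof}

\begin{theorem}\label{thm:A}
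Suppose that \eqref{eq:limit} is uniformly forward complete. Let $T>0$, and let $b$ be any positive continuous function on $M_>$. Then there is a feedback law $u$ such that, for all $t_0\in\R$ and $x_0\in M_>$, the solution $\Phi_u(\cdot,t_0,x_0)$ exists in $M_>$ on $[t_0,t_0+T]$ and satisfies
\[
\dist\big(\Phi_u(t,t_0,x_0),\Phi^\infty(t,t_0,x_0)\big) \ \le \ b\big(\Phi^\infty(t,t_0,x_0)\big)
\]
on this interval. If the $v_i$ are $1$-periodic, then so is $u$. If the $X_i$ vanish for $\psi\le c$, then $u$ vanishes for $y\le c/2$.
\end{theorem}
\begin{proof}
The pairs $(x,x')$ with $\dist(x,x')<b(x')$ form an open neighborhood of the diagonal in $M_>\times M_>$. Let $\beta(x')$ be the minimum of $1$ and half the distance from $(x',x')$ to the complement of this neighborhood, in the maximum metric of $|\cdot|$. Then $\beta$ is positive and $\frac12$-Lipschitz, and $|x-x'|\le\beta(x')$ implies $\dist(x,x')<b(x')$.

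Choose a partition of unity on $(0,\infty)$ subordinate to the intervals $(2^{\nu/2},2^{\nu/2+1})$, $\nu\in\Z$. By Proposition~\ref{prop:module}, we can write $\sum_iv_iX_i=\sum_{l\ge1}\tilde v_lY_l$, where $Y_l\in\mathcal A_{J_l}$, each $\tilde v_l$ is one of the $v_i$, and the family $(J_l)$ is locally finite. We construct feedback laws $u^l$ that vanish for $y\notin J_l$ such that the solutions $x^n$ of
\[
\dot x \ = \ g_0+\sum_{l\le n}\sum_{k=1}^pu^l_kg_k+\sum_{l>n}\tilde v_lY_l
\]
satisfy
\begin{equation}\label{eq:induction}
|x^n(t)-x^0(t)| \ \le \ (1-2^{-n})\,\beta(x^0(t)),\qquad t_0\le t\le t_0+T,
\end{equation}
for all initial conditions. Here $x^0$ is the solution of \eqref{eq:limit}.

Suppose that \eqref{eq:induction} holds for $n-1$. Since $\beta\le1$, the solutions $x^{n-1}$ that start in $K_{J_n}$ stay in a compact set $K'$ for the time $T$. Apply Lemma~\ref{lem:shell} to the term $\tilde v_nY_n$, with all other terms as $f$ and with $\eta:=2^{-n-1}\min_{K'}\beta$. This defines $u^n$; if $Y_n=0$, take $u^n=0$. The solutions $x^n$ and $x^{n-1}$ agree until they first meet $K_{J_n}$. From then on, they differ by at most $\eta$, and $x^{n-1}(t)\in K'$. Since $\beta(x^{n-1}(t))\le\frac32\beta(x^0(t))$, we have $\eta\le2^{-n}\beta(x^0(t))$. This proves \eqref{eq:induction} for $n$.

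For a fixed initial condition, all $x^n$ lie in one compact set, which meets only finitely many $K_{J_l}$. Hence, for large $n$, the curve $x^n$ solves the closed-loop system for $u:=\sum_lu^l$. The last two claims follow from the construction.
\end{proof}

\begin{remark}\label{rem:compare}
The extended systems in \cite[Theorem~5.8]{S} correspond to $X_i\in\mathcal L$. If the right-hand side of \eqref{eq:limit} is locally bounded by a multiple of $\sqrt\psi$, then a small multiple of $\sqrt\psi$ as weight gives the error bound $\varepsilon\sqrt{\psi(x_0)}$ of \cite{S} on compact sets. (For completeness, cut off $g_0$ and the $X_i$ at a large value of $\psi$.) No such bound is needed for the $g_k$ or for any derivative. The dependence of the inputs on $y$ cannot be avoided: if $g_0=0$ and the $g_k$ are linearly independent at a point of $E$, then this error bound forces an open-loop input to be zero.

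In other respects, \cite{S} is more general. It covers every suitably convergent sequence of inputs, as well as time-varying control vector fields of finite smoothness. Theorem~\ref{thm:A} is an existence statement for smooth $g_k$, and its feedback law depends on the plant. Periodic time dependence and unknown parameters from a closed manifold are included by adding them to the state.
\end{remark}

\subsection{A convergence result with inputs of prescribed size}
Theorem~\ref{thm:A} gives no bound on the inputs near $E$. Our second convergence result provides such a bound, together with a rate and a construction that does not depend on the plant. Let $d\ge0$ and $L\ge1$. For each $W\in\mathcal B_d$, let $a_W\colon\R\times[0,\infty)\to\R$ be measurable in $t$ with
\begin{equation}\label{eq:aW}
a_W(t,0)=0,\qquad |a_W(t,y)-a_W(t,y')|\le L\,\big|\sqrt y-\sqrt{y'}\big|.
\end{equation}
In this subsection, $\Phi^\infty$ is the flow of
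\begin{equation}\label{eq:limitB}
\dot x \ = \ f^\infty(t,x) \ := \ g_0(t,x)+\sum_{W\in\mathcal B_d}a_W(t,\psi(x))\,W(x).
\end{equation}

\begin{theorem}\label{thm:B}
There is a sequence of feedback laws $u^j$, constructed from $p$, $d$, $L$, and the $a_W$ alone, with
\[
|u^j(t,y)| \ \le \ C_j\,y^{(1-d)/2}
\]
and the following property. Suppose that the drift is small near $E$ and that $g_1(g_1\psi)>0$ on $E$. Then, for every $T>0$, there are $C,c,j_0>0$ such that, for $j\ge j_0$, $t_0\in\R$, and $\psi(x_0)\le c$, the closed-loop solution exists and is unique on $[t_0,t_0+T]$, and
\[
\dist\big(\Phi_{u^j}(t,t_0,x_0),\Phi^\infty(t,t_0,x_0)\big) \ \le \ \frac Cj\sqrt{\psi(x_0)}.
\]
If the $a_W$ are $1$-periodic, then so are the $u^j$.
\end{theorem}
The proof is given in Appendix~\ref{app:B}. As in patchy feedback \cite{AB}, we use different open-loop controls in different regions, here in thin shells between level sets of $\psi$. On the walls between the shells, the controls interfere, and the state could slide far along a wall. We prevent this by a strong push along $g_1$, which leaves the wall after a short distance. Moving the walls makes such events rare.

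\section{Applications to the design of output feedback}\label{sec:4}

\subsection{Global exponential stability}
We begin with the transfer of stability. For $V=\dist(\cdot,E)$, the next statement is a global counterpart of \cite[Corollary~5.10(b)]{S} without its boundedness assumption.
\begin{corollary}\label{cor:transfer}
Let \eqref{eq:limit} be uniformly forward complete, and let $V$ be positive and continuous on $M_>$. Suppose that $V(x(t))\le\lambda\e^{-\mu(t-t_0)}V(x(t_0))$ for all solutions of \eqref{eq:limit} and all $t\ge t_0$. Let $\lambda'>\lambda$ and $0<\mu'<\mu$. Then there is a feedback law whose closed-loop solutions in $M_>$ satisfy the same estimate with $\lambda',\mu'$.
\end{corollary}
\begin{proof}
Choose $T$ with $\lambda'\e^{-\mu T}\le\e^{-\mu'T}$. Choose $b$ such that $\dist(x,x')\le b(x')$ implies $V(x)\le(\lambda'/\lambda)V(x')$. Apply the estimate of Theorem~\ref{thm:A} on consecutive intervals of length $T$.
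\end{proof}

The hypothesis of the next result holds whenever the system is bracket generating and $\psi$ has no critical point outside $E$. The minimum may be arbitrarily degenerate.
\begin{corollary}\label{cor:global}
Suppose that the drift is small near $E$ and that
\begin{equation}\label{eq:noncritical}
\text{for every }x\in M_>\text{ there is }W\in\mathcal L\text{ with }(W\psi)(x)\ne0.
\end{equation}
Then, for all $\lambda>1$ and $\mu>0$, there is a $1$-periodic feedback law such that all closed-loop solutions in $M$ satisfy $\psi(x(t))\le\lambda\e^{-\mu(t-t_0)}\psi(x(t_0))$ for $t\ge t_0$.
\end{corollary}
\begin{proof}
For each $J$, finitely many $W\in\mathcal L$ satisfy $q:=\sum(W\psi)^2>0$ on $K_J$. Gluing the vector fields $q^{-1}\sum(W\psi)W$ by a partition of unity in $\psi$, we obtain $Y\in\mathcal X$ with $Y\psi=1$. There is a smooth function $\kappa$ on $[0,\infty)$ with $|g_0\psi|\le\kappa(\psi)\psi$. The solutions of $\dot x=g_0-(\kappa(\psi)+2\mu)\psi Y$ satisfy $-2(\kappa(y)+\mu)y\le\dot y\le-2\mu y$. So Corollary~\ref{cor:transfer} applies with $V=\psi$. No solution leaves $E$, as we see by letting $t_0$ in the estimate decrease to the time of exit.
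\end{proof}

\begin{remark}
Observability can replace \eqref{eq:noncritical}. Let $M=\R^n$ and $E=\{0\}$, and let $g_0$ be smooth and time-invariant with $g_0(0)=0$. If $\mathcal L$ spans and $\mathcal O$ separates points on $M_>$, then $\dot x=-x$ is of the form \eqref{eq:limit}. By Corollary~\ref{cor:transfer}, the origin can be made globally exponentially stable, even if $\psi$ has other local minima.
\end{remark}

\subsection{The size of exponentially stabilizing inputs}
\begin{corollary}\label{cor:LUES}
Suppose that $\psi$ has a nondegenerate minimum at $x^*$, that the drift is small near $x^*$, and that $\mathcal D_d(x^*)=T_{x^*}M$. Then there is a $1$-periodic feedback law with $|u(t,y)|\le Cy^{(1-d)/2}$ for which $x^*$ is LUES.
\end{corollary}
\begin{proof}
After renumbering, we have $g_1(x^*)\ne0$, and hence $g_1(g_1\psi)(x^*)>0$. Near $x^*$, we have $\sum_{W\in\mathcal B_d}(W\psi)^2\ge c\psi$ and $|g_0\psi|\le C\psi$. So $x^*$ is LUES for $\dot x=g_0-\lambda\sum_W(W\psi)W$ if $\lambda$ is large. In this situation, \cite[Proposition~6.1 and Corollary~6.3(b)]{S}, applied with the $W\in\mathcal B_d$ as control vector fields, states the following. If the $\omega_W\in2\pi\mathbb N$ are pairwise distinct and the integer $n$ is large, then $x^*$ is LUES for \eqref{eq:limitB} with
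\[
a_W(t,y) \ = \ \sqrt{2n\omega_Wy}\,\big(\lambda\cos(n\omega_Wt)\sin(\log y)+\sin(n\omega_Wt)\cos(\log y)\big).
\]
These functions satisfy \eqref{eq:aW}. Fix $n$, and choose $T$ such that the solutions of \eqref{eq:limitB} near $x^*$ reduce their distance to $x^*$ by the factor $4$ in the time $T$. By Theorem~\ref{thm:B}, the solutions under $u^j$ with large $j$ reduce it by the factor $2$ and exceed it at most by a fixed factor in between. Iteration completes the proof.
\end{proof}

In particular, a bounded feedback suffices if the $g_k$ and their brackets of length two span the tangent space. The exponent cannot be improved by any kind of controller. The proof of the following theorem is given in Appendix~\ref{app:lower}.
\begin{theorem}\label{thm:lower}
Let $g_0=0$ and $d\ge1$. Suppose that $\mathcal D_0,\ldots,\mathcal D_{d-1}$ have constant rank near $x^*$ and that $\mathcal D_{d-1}(x^*)\ne T_{x^*}M$. In a chart centered at $x^*$, there is a unit vector $\nu$ with the following property. For every $\lambda\ge1$, there is $c>0$ such that, for all small $\delta$, every trajectory that starts at $\delta\nu$, stays in $\{|x|\le\lambda\delta\}$, and reaches $\{|x|\le\delta/2\}$ has length at least $c\,\delta^{1-d}$.

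In particular, if $\psi$ has a nondegenerate minimum at $x^*$, then $x^*$ is not LUES for any feedback law with $\sup_t|u(t,y)|=o(y^{(1-d)/2})$ as $y\downarrow0$.
\end{theorem}

\subsection{Finite-time stability by continuous feedback}\label{sec:finite}
In this subsection, $g_0=0$, the function $\psi$ has a nondegenerate minimum at $x^*$, and the brackets of length at most $r$ span $T_{x^*}M$. Let $\varrho(x)$ be the infimum of the lengths of all trajectories from $x$ to $x^*$. Theorem~\ref{thm:lower} concerns trajectories that stay at a distance from $x^*$ proportional to the initial one. If larger detours are allowed, then small inputs suffice.

\begin{theorem}\label{thm:C}
For every $T>0$, there is a $T$-periodic feedback law $u$ that is continuous on $\R\times[0,\infty)$ and satisfies $|u(t,y)|\le C_\kappa y^\kappa$ for $y\le1$ and every $0<\kappa<1/(2r)$, such that the closed-loop solutions exist and are unique in forward time and the following holds.
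\begin{enumerate}[label=(\alph*)]
\item If $x_0=x(t_0)$ is close to $x^*$, then $x(t)=x^*$ for $t\ge t_0+2T$, and the trajectory has length at most $C\dist(x_0,x^*)^{1/r}$. In particular, $x^*$ is uniformly stable.
\item If moreover $t_0\in T\Z$, then the length is at most $C\varrho(x_0)$, which is optimal up to the constant.
\item If \eqref{eq:noncritical} holds, then $u$ can be chosen such that $x(t)=x^*$ for $t\ge t_0+2T$ for every $x_0\in M$.
\end{enumerate}
\end{theorem}

We work in privileged coordinates centered at $x^*$. Let $|\cdot|$ be the Euclidean norm with $\psi(x)=|x|^2+O(|x|^3)$. Let $V_\ell$ be spanned by the values at $0$ of the brackets of length at most $\ell$, with $V_0:=\{0\}$. Let $\pi_\ell$ be the orthogonal projection with kernel $V_\ell$, so that $\pi_0=\id$ and $\pi_r=0$. We use two standard facts \cite{Bellaiche,Montgomery,Jean}. First, by the ball-box theorem, a trajectory $\gamma$ that starts at $0$ and has small length $L$ satisfies $|\pi_\ell\gamma(t)|\le C_0L^{\ell+1}$. Any trajectory $x$ of length $L$ differs from $x(0)+\gamma$ by $O(L|x(0)|)$, where $\gamma$ has the same input. Therefore
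\begin{equation}\label{eq:BB}
|\pi_\ell(x(t)-x(0))| \ \le \ C_0\big(L^{\ell+1}+L\,|x(0)|\big).
\end{equation}
Second, for each bracket $W$ of length $\ell\le r$, each sign, and small $\rho>0$, an iterated commutator of flows gives a constant word of cost at most $B_0\rho$ with
\begin{equation}\label{eq:commutator}
x \ \mapsto \ x\pm\rho^\ell W(x)+O(\rho^{\ell+1}).
\end{equation}
The main step is that output feedback can realize the projections $\pi_\ell$ at small cost. The proof is given in Appendix~\ref{app:C}.

\begin{lemma}\label{lem:projection}
For $\ell=1,\ldots,r$ and $\varepsilon>0$, there are $C,c>0$ such that, for all small $\delta>0$, there is a word $\Pi_\ell(\delta,\varepsilon)$ of cost at most $C\delta^{1/\ell}$ that vanishes below $c\delta$ and maps every $x$ with $|x|\le\delta$ to within $\varepsilon\delta$ of $\pi_\ell x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
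For small $s$, let $R(s)$ be the word that runs $\Pi_1(2s,\varepsilon_1),\ldots,\Pi_r(2s,\varepsilon_r)$ in this order. Let $c_1\le\dots\le c_r$ be such that the factors $\ell,\ldots,r$ do not move any state with $|x|\le c_\ell s$. We choose $\varepsilon_r:=1/(4r)$ and then, downwards, $\varepsilon_\ell\le\min\{\varepsilon_{\ell+1},c_{\ell+1}/(4r)\}$. Let $|x|\le s$. Since $\pi_\ell\pi_{\ell-1}=\pi_\ell$, the state after $\ell$ factors lies within $2sr\varepsilon_\ell\le s/2$ of $\pi_\ell x$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item $|R(s)x|\le s/2$, and the cost of $R(s)$ is at most $Cs^{1/r}$;
\item if $\ell<r$ and $|\pi_\ell x|\le c_1s/2$, then only the first $\ell$ factors move the state, so that its trajectory has length at most $Cs^{1/\ell}$, and length $0$ if $\ell=0$.
\end{enumerate}
These trajectories stay in $\{\psi\le Cs^{2/r}\}$. We cut off the functions of $R(s)$ above twice this level, which affects neither (i) nor (ii).

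Fix a small $s_0$, and let $s_k:=2^{-k}s_0$ and $t_k:=Tk/(k+1)$. Run $R(s_k)$ on $[t_k,t_{k+1}]$ for $k\ge0$, and extend periodically. On the $k$th interval, we have $|u|\le C(k+2)^2s_k^{1/r}$, and $u=0$ unless $cs_k^2\le y\le Cs_k^{2/r}$. Hence $u$ is smooth for $y>0$, satisfies the asserted bound, and is continuous. The closed-loop vector field is smooth on each interval, and the intervals accumulate only from the left, with finite total cost. This gives existence and uniqueness in forward time. If $|x(0)|\le s_0$, then $|x(t_k)|\le s_k$ by (i), and so $x(T)=0$.

To prove (b), let $t_0=0$ and $\varrho:=\varrho(x_0)$. As long as the trajectory has length at most $L$, the ball-box theorem gives $|\pi_\ell x|\le C_0(\varrho+L)^{\ell+1}$. Put $L_0:=0$ and
\[
\theta_\ell:=2C_0(\varrho+L_\ell)^{\ell+1}/c_1\quad(\ell<r),\qquad\theta_r:=0,\qquad L_\ell:=L_{\ell-1}+C'\theta_{\ell-1}^{1/\ell}.
\]
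Here $C'$ is such that the sum of $Cs_k^{1/\ell}$ over all $s_k<\theta$ is at most $C'\theta^{1/\ell}$. We claim that the words with $s_k\ge\theta_\ell$ contribute a length of at most $L_\ell$. For $\ell=0$, this is (ii). Suppose that it holds for $\ell-1$. As long as the length is at most $L_\ell$, each word with $\theta_\ell\le s_k<\theta_{\ell-1}$ contributes at most $Cs_k^{1/\ell}$, by (ii) or by (i). So the length remains at most $L_\ell$. The total length is thus at most $L_r\le C\varrho$.

Now let $t_0$ be arbitrary. Until the next multiple of $T$, the words with $c_1s_k\ge|x_0|$ do not move the state, and the others have total cost at most $C|x_0|^{1/r}$. For $t_0=0$, this shows $\varrho(x_0)\le C|x_0|^{1/r}$. In general, it shows that $\varrho\le C|x_0|^{1/r}$ at the next multiple of $T$. So (a) follows from (b).

For (c), choose $c>0$ such that $\psi\le2c$ implies $|x|\le s_0$. Let $Y\in\mathcal X$ with $Y\psi=1$, as in the proof of Corollary~\ref{cor:global}. Let $\chi\ge0$ be smooth, zero on $[0,c/2]$, and one on $[c,\infty)$. Every solution of $\dot x=-2\chi(\psi)(1+\psi^2)Y$ reaches $\{\psi\le c\}$ within the time $1$. Theorem~\ref{thm:A} provides a feedback law that vanishes for $y\le c/4$ and steers all of $M$ into $\{\psi\le2c\}$ on $[0,1]$. By its construction, it is flat at integer times. Rescale time, and use this law in the first half and the local law in the second half of each period. The first law does not act on the trajectories in (a) and (b).
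\end{proof}

\begin{example}
The Brockett integrator $\dot x_1=u_1$, $\dot x_2=u_2$, $\dot x_3=x_2u_1-x_1u_2$ with $y=|x|^2$ is the test case of \cite{GZ}. Here $d=1$ and $r=2$. A bounded feedback $u(t,y)$ makes the origin LUES, and no feedback that tends to zero uniformly as $y\downarrow0$ does. A continuous periodic feedback $u(t,y)$ makes the origin stable and steers every state to it in a prescribed time.
\end{example}

\begin{remark}
As in \cite{S}, the minimum value of $\psi$ has to be known. This is necessary for static feedback: if $g_0=0$ and the $g_k(x^*)$ are linearly independent, then $x^*$ is an equilibrium only if $u(t,\psi(x^*))=0$. We do not know the optimal exponent in Corollary~\ref{cor:LUES} when the derived flag is singular, nor whether Theorem~\ref{thm:C} extends to degenerate minima. Our feedback laws vary rapidly in $t$ and $y$, and we make no claim about robustness to measurement noise.
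\end{remark}

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:B}}\label{app:B}
We embed $M$ in a Euclidean space and extend the $g_k$ from $\{\psi\le1\}$ to smooth vector fields with compact support. We first construct the open-loop controls.

\begin{lemma}\label{lem:open}
Let $0<\sigma\le1$, and let $|c_W|\le\sigma$ for $W\in\mathcal B_d$. There is a constant word, which depends only on $\sigma$ and the $c_W$ and has cost at most $\Gamma\sigma^{1-d}$ with $\Gamma=\Gamma(p,d)$, such that, in every $C^k$ norm as $\sigma\to0$, its intermediate maps are $\id+O(\sigma)$ and its final map is $\id+\sum_Wc_WW+O(\sigma^2)$.
\end{lemma}
\begin{proof}
By composition, it suffices to treat a single term $cW$. For $W=g_k$, take $\e^{cg_k}$. Let $W=[A,B]$ with $A,B\in\mathcal B_{d-1}$, and let $n:=\lceil1/\sigma\rceil$. By induction, there are words $P=\id+\alpha$ for $cA$ and $Q=\id+\beta$ for $B/n$. Taylor's formula gives
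\[
Q\circ P-P\circ Q \ = \ (D\beta)\alpha-(D\alpha)\beta+O(\sigma^3) \ = \ \tfrac cn[A,B]+O(\sigma^3).
\]
Hence $(P\circ Q)^{-1}\circ Q\circ P=\id+\frac cn[A,B]+O(\sigma^3)$. The $n$th power of this word has the asserted intermediate and final maps. Its cost is at most $4n\Gamma(p,d-1)\sigma^{2-d}\le8\Gamma(p,d-1)\sigma^{1-d}$.
\end{proof}

\paragraph{The feedback law.}
Let $j\ge2$, $\tau:=j^{-6}$, and $z:=\log y$. In the time \emph{slot} $I_i:=[i\tau,(i+1)\tau]$, we place \emph{walls} at
\[
z_{i,m}:=i\,j^{-5}+m/j,\quad m\in\Z,\qquad\text{and put}\quad\delta_{i,m}:=\exp(z_{i,m}/2).
\]
For $L\delta_{i,m}\le1$, take the word of Lemma~\ref{lem:open} with $\sigma:=L\tau^2\delta_{i,m}$ and $c_W:=\tau\int_{I_i}a_W(t,\delta_{i,m}^2)\,\dd t$. Divide $I_i$ into $1/\tau$ intervals of length $\tau^2$, and run the word in the middle half of each of them. This defines a smooth input $w_{i,m}$ with $|w_{i,m}|\le\Lambda\delta_{i,m}^{1-d}$, where $\Lambda$ depends only on $p,d,L,j$.

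Let $(\chi_{i,m})_m$ be a partition of unity on the $z$-axis that consists of translates of one function, with $\chi_{i,m}=1$ on $[z_{i,m}+\tau,z_{i,m+1}-\tau]$. Let $\omega\in C_c^\infty((-3,3))$ be equal to $1$ on $[-2,2]$. Let $\theta$ be smooth and $\tau$-periodic, zero near $\tau\Z$, and equal to $1$ wherever one of the $w_{i,m}$ is nonzero. Both $\omega$ and $\theta$ take values in $[0,1]$. For $t\in I_i$, define
\[
u^j(t,y) \ := \ \sum_m\chi_{i,m}(z)\,w_{i,m}(t) \ + \ \frac{\Lambda\theta(t)}{\tau}\sum_m\delta_{i,m}^{1-d}\,\omega\Big(\frac{z-z_{i,m}}\tau\Big)\,e_1,
\]
where $e_1$ is the first unit vector of $\R^p$ and the sums run over all $m$ with $L\delta_{i,m}\le1$. The bound on $|u^j|$ and the periodicity are clear. We call the second term the \emph{push}, and the sets $|z-z_{i,m}|<3\tau$ the \emph{wall zones}. From now on, constants do not depend on $j$.

\begin{lemma}\label{lem:slot}
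Let $x$ be a closed-loop solution on a subinterval $[s_0,s_1]$ of a slot. If $j$ is large and $\delta:=\sqrt{\psi(x(s_0))}>0$ is small, then:
\begin{enumerate}[label=(\alph*)]
\item $z=\log\psi(x)$ varies by at most $C\tau$;
\item $|x(t)-x(s_0)|\le C\sqrt\tau\,\delta$;
\item if $[s_0,s_1]$ is the whole slot and no wall zone is met, then
\[
x(s_1) \ = \ x(s_0)+\int_{s_0}^{s_1}f^\infty(t,x(s_0))\,\dd t+O(\tau\delta/j).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We may argue up to the first time at which $z$ has changed by $1$; part (a) then shows that this time is not reached. Let $S(t)$ be the integral of the push from $s_0$ to $t$. Let $P_{t,s}$ be the driftless flow of an input $w_{i,m}$ with $\delta_{i,m}$ comparable to $\delta$. By Lemma~\ref{lem:open},
\begin{gather}
\|P_{t,s}-\id\|_{C^1} \ \le \ C\delta\,(t-s+\tau^2),\label{eq:P1}\\
P_{(i+1)\tau,i\tau} \ = \ \id+\sum_W\Big(\int_{I_i}a_W(t,\delta_{i,m}^2)\,\dd t\Big)W+O(\tau^2\delta^2).\label{eq:P2}
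\end{gather}
Suppose that $\chi_{i,m}=1$ along the solution on $[s,t]$. Variation of constants gives
\begin{equation}\label{eq:VOC}
x(t) \ = \ P_{t,s}(x(s))+\int_s^tDP_{t,\xi}(x(\xi))\big(g_1(x(\xi))\dot S(\xi)+g_0(\xi,x(\xi))\big)\,\dd\xi.
\end{equation}
Since $|g_0|\le C\delta$, it follows from \eqref{eq:P1} that
\begin{equation}\label{eq:increment}
x(t)-x(s) \ = \ \int_s^tg_1(x)\,\dd S+O\big(\delta(t-s+\tau^2)\big)+O\big(\tau(S(t)-S(s))\big).
\end{equation}

Outside the wall zones, $S$ is constant. So $x$ moves by $O(\tau\delta)$ on each time interval spent outside the zones, and $z$ changes by $O(\tau)$ because $\sqrt\psi$ is Lipschitz continuous. The walls are $1/j$ apart, which is much larger than $\tau$. Hence the solution meets at most one zone, and (a) follows. If it meets none, then $x$ moves by $O(\tau\delta)$. In this case, (c) follows from \eqref{eq:P1}--\eqref{eq:VOC} and \eqref{eq:aW}, because $\delta_{i,m}=\delta+O(\delta/j)$.

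It remains to prove (b) when the zone of a wall $z_*$ is met. Divide the time interval as follows. An \emph{inner} interval begins when $|z-z_*|\le\tau$ and ends at the next time with $|z-z_*|=2\tau$. On each of the remaining intervals, a single $\chi_{i,m}$ equals $1$, so \eqref{eq:increment} holds. On an inner interval, the first sum in $u^j$ is at most $C\tau\dot S$ in norm, so \eqref{eq:increment} holds there as well, and $|\dot x|\le C(\dot S+\delta)$. During a complete inner interval, $z$ changes by at least $\tau$, so $x$ moves by at least $c\tau\delta$. As long as $S\le\delta$, there are thus only $O(1/\tau)$ intervals. Summation of \eqref{eq:increment} gives
\[
x(t)-x(s_0) \ = \ \int_{s_0}^tg_1(x)\,\dd S+O(\tau\delta).
\]
By Gronwall's inequality, $x(t)=\e^{S(t)g_1}x(s_0)+O(\tau\delta)$. Together with (a), this shows that $\phi(s):=\psi(\e^{sg_1}x(s_0))$ satisfies $|\phi(s)-\delta^2|\le C\tau\delta^2$ on $[0,S]$, where $S=S(t)$. On the other hand, $\phi''\ge c>0$ because $g_1(g_1\psi)>0$ near $E$. Therefore
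\[
cS^2/4 \ \le \ \phi(0)-2\phi(S/2)+\phi(S) \ \le \ C\tau\delta^2.
\]
So $S\le C\sqrt\tau\,\delta$. For large $j$, the value $S=\delta$ is never reached, and (b) follows.
\end{proof}

By (a), no solution enters or leaves $E$, and the points of $E$ are equilibria of both systems. Let $\delta_0:=\sqrt{\psi(x_0)}>0$ be small. Again by (a), the solution exists on $[t_0,t_0+T]$, and $\sqrt{\psi(x)}$ remains comparable to $\delta_0$. Put $\xi_i:=z(i\tau)-ij^{-5}$. For large $j$, we have $\frac12j^{-5}\le\xi_i-\xi_{i+1}\le2j^{-5}$. If the solution meets a wall zone in the slot $I_i$, then $\xi_i$ lies within $Cj^{-6}$ of $j^{-1}\Z$. Each point of $j^{-1}\Z$ occurs in this way for at most one $i$, and the $\xi_i$ range over an interval of length at most $2Tj$. So this happens in $O(j^2)$ slots. By (b), these slots and the two incomplete ones contribute $O(j^2\cdot j^{-3}\delta_0)$ to the displacement. Using (c) for all other slots, we obtain
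\[
x(t) \ = \ x_0+\int_{t_0}^tf^\infty(s,x(s))\,\dd s+O(\delta_0/j).
\]
Since $f^\infty$ is Lipschitz continuous on $\{\psi\le1\}$, Gronwall's inequality completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
We construct a smooth function $w$ with $\dd w(0)\ne0$ and $g_kw=O(|x|^d)$ for all $k$. For $1\le c\le d$, let $\mathcal I_c$ be the space of smooth $1$-forms near $0$ that annihilate $\mathcal D_{c-1}$. We claim that, for $n=0,\ldots,d-1$, there is $\theta_n\in\mathcal I_{d-n}$ with $\theta_n(0)\ne0$ and $\dd\theta_n=O(|x|^n)$. For $n=0$, this follows from the assumptions on $\mathcal D_{d-1}$.

Suppose that $\theta_n$ is given and that $c:=d-n-1\ge1$. For $A,B\in\mathcal B_{c-1}$, we have $\dd\theta_n(A,B)=-\theta_n([A,B])=0$. Let $\Omega$ be the part of the Taylor expansion of $\dd\theta_n$ whose coefficients are homogeneous of degree $n$. It is closed, and it vanishes on pairs of vectors from the fixed subspace $\mathcal D_{c-1}(0)$. Choose linear coordinates $(x',x'')$ in which this subspace is $\{x''=0\}$. Let $\alpha$ be a primitive of $\Omega$ with homogeneous polynomial coefficients of degree $n+1$. Its restriction to each affine space $x''=\mathrm{const}$ is closed. After subtracting the differential of the homogeneous polynomial $\int_0^1\alpha_{(sx',x'')}(x',0)\,\dd s$, we may therefore assume that $\alpha=\sum_af_a\,\dd x''_a$. Since $\mathcal D_{c-1}$ has constant rank, there are $\vartheta_a\in\mathcal I_c$ with $\vartheta_a(0)=\dd x''_a$. Then $\theta_{n+1}:=\theta_n-\sum_af_a\vartheta_a$ belongs to $\mathcal I_c$ and agrees with $\theta_n$ at $0$. It satisfies $\dd\theta_{n+1}=\dd\theta_n-\Omega+O(|x|^{n+1})=O(|x|^{n+1})$. This proves the claim.

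By the homotopy formula of the Poincar\'e lemma, $\theta_{d-1}=\dd w+O(|x|^d)$ for a smooth function $w$. Since $\theta_{d-1}$ annihilates the $g_k$, this function has the required properties. Let $\nu$ be the direction of its gradient at $0$. Along a trajectory as in the theorem, $w$ decreases by at least $\frac12|\nabla w(0)|\delta-O(\delta^2)$, while $|\dot w|\le C(\lambda\delta)^d|u|$. This gives the bound on the length.

If $x^*$ is LUES, then the solution that starts at $\delta\nu$ reaches $\{|x|\le\delta/2\}$ within a time independent of $\delta$, and until then $y$ is comparable to $\delta^2$. So $|u|\ge c\,\delta^{1-d}$ at some such value of $y$.\qed

\subsection{Proof of Lemma~\ref{lem:projection}}\label{app:C}
We use induction on $\ell$ and assume the lemma for all smaller positive indices. Let $1/\sigma$ be a large integer, and put
\[
\tau:=\sigma^3,\qquad\rho:=(\sigma\tau\delta)^{1/\ell},\qquad\pi:=\pi_{\ell-1},\qquad\zeta:=\pi x/\delta.
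\]
We fix $\sigma$ first and then let $\delta\to0$; the symbol $o$ refers to this limit. For a bracket $W$ of length $\ell$, let $\bar W:=\pi W(0)$. We call $x$ \emph{prepared} if $|x-\pi x|\le\tau^2\delta$. For such states, the output reveals $|\zeta|$ up to a small error.

\paragraph{Step 1: a conditional translation.}
Fix $a\in[\tau,3]$, a bracket $W$ of length $\ell$, and a sign. We construct a word of cost $O(\rho)$ that vanishes below a multiple of $\delta$ and maps every prepared $x$ with $|\zeta|\le5/2$ to a prepared $x'$ such that $\zeta':=\pi x'/\delta$ satisfies
\begin{enumerate}[label=(\roman*)]
\item $|\zeta'-\zeta|\le\tau/2$ in all cases;
\item $|\zeta'-\zeta|\le\tau^2$ if $|\zeta|\le a-\tau$;
\item $|\zeta'-\zeta\mp\sigma\tau\bar W|\le\tau^2$ if $|\zeta|\ge a+\tau$.
\end{enumerate}
Note that $|x|\le3\delta$. Let $\chi$ be smooth with values in $[0,1]$, zero for $\sqrt y\le(a-\tau/2)\delta$, and one for $\sqrt y\ge a\delta$. We first run the word \eqref{eq:commutator} with all its functions multiplied by $\chi$. In case (ii), the state does not move. In case (iii), estimate \eqref{eq:BB} shows that the trajectory of the unmodified word satisfies
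\[
|x(t)| \ \ge \ |\pi x(t)| \ \ge \ \big(|\zeta|-C_0B_0^\ell\sigma\tau-o(1)\big)\delta \ \ge \ (a+\tau/2)\delta
\]
for small $\sigma$. So $\chi=1$ along it, and the state moves by $\pm\sigma\tau\delta W(0)+o(\delta)$. In both cases, it ends in $\{|x|\le4\delta\}$. For $\ell=1$, this finishes the construction, since all states are prepared and (i) follows from \eqref{eq:BB}.

Let $\ell\ge2$. If neither (ii) nor (iii) applies, the commutator may fail to close, and we only know that it ends in $\{|x|\le A_1\rho\}$ with a constant $A_1$. We repair this in $\ell-1$ stages. Put $s_n:=A_n\rho^n$ for $n<\ell$, with constants $A_2,A_3,\ldots$ chosen below, and put $s_\ell:=16\delta$. For small $\delta$, these numbers decrease. In stage $n$, we run $\Pi_n(s,1/4)$ for $s=s_n,s_n/2,s_n/4,\ldots$ as long as $s>s_{n+1}$. The cost of stage $n$ is at most $CA_n^{1/n}\rho$. So the total cost up to its end is at most $B_n\rho$, where $B_n$ depends only on $A_1,\ldots,A_n$. By \eqref{eq:BB}, applied from the beginning of Step~1, we have
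\[
|\pi_nx(t)| \ \le \ 3\delta+C_0\big(B_n^{n+1}\rho^{n+1}+3B_n\rho\delta\big)
\]
throughout stage $n$. The right-hand side is at most $s_{n+1}/4$ for small $\delta$. For $n\le\ell-2$, this holds with $A_{n+1}:=4(C_0B_n^{n+1}+1)$, because $\delta=o(\rho^{\ell-1})$. For $n=\ell-1$, it holds if $\sigma$ is small, because $\rho^\ell=\sigma\tau\delta$. Note that the $A_n$ and $B_n$ do not depend on $\sigma$. Consequently, each word $\Pi_n(s,1/4)$ receives a state with $|x|\le s$ and returns a state with $|x|\le s_{n+1}/4+s/4\le s/2$. After the last stage, we have $|x|\le16\delta$. Finally, we run $\Pi_{\ell-1}(16\delta,\tau^2/16)$, which leaves a prepared state and has cost $O(\delta^{1/(\ell-1)})=o(\rho)$.

The total cost is at most $(B_{\ell-1}+1)\rho$. So \eqref{eq:BB} gives $|\zeta'-\zeta|\le C_0(B_{\ell-1}+1)^\ell\sigma\tau+o(1)$, which proves (i) for small $\sigma$. In cases (ii) and (iii), the repair starts in $\{|x|\le4\delta\}$. The words $\Pi_n(s,1/4)$ vanish below $cs$, so they do not move the state while $cs\ge8\delta$. For small $\delta$, the remaining ones belong to stage $\ell-1$. Together with the final word, they have cost $O(\delta^{1/(\ell-1)})$. By \eqref{eq:BB}, they change $\pi x$ by $O(\delta^{\ell/(\ell-1)})=o(\delta)$. This proves (ii) and (iii).

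\paragraph{Step 2: a translation proportional to $|\zeta|$.}
Let $x$ be prepared with $|\zeta|\le2$. Run the words of Step~1 for $a=3,3-\tau,\ldots,\tau$, with the same $W$ and the same sign. We claim that this maps
\begin{equation}\label{eq:euler}
\zeta \ \mapsto \ \zeta\pm\sigma|\zeta|\bar W+O(\tau).
\end{equation}
From here on, the constants in $O$ do not depend on $\sigma$. By (i), the difference $|\zeta|-a$ grows by an amount between $\tau/2$ and $3\tau/2$ from one word to the next. So case (ii) occurs first, then neither case applies for at most four words, and case (iii) holds for all remaining words. Before case (iii) begins, $\zeta$ changes by at most $3\tau^{-1}\tau^2+2\tau=5\tau$. Hence the number of words in case (iii) is $|\zeta|/\tau+O(1)$, where $\zeta$ is the initial value. This gives \eqref{eq:euler}. It also shows that $|\zeta|\le5/2$ throughout if $\sigma$ is small.

\paragraph{Step 3: descent.}
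Two steps in opposite directions now produce a gradient step, as in the methods based on non-commutative maps \cite{FZE}. Indeed, $\big|\zeta+\sigma|\zeta|\bar W\big|=|\zeta|+\sigma\langle\zeta,\bar W\rangle+O(\sigma^2)$. So \eqref{eq:euler} with the sign $+$, followed by \eqref{eq:euler} with the sign $-$, maps $\zeta$ to $\zeta-\sigma^2\langle\zeta,\bar W\rangle\bar W+O(\sigma^3)$. Doing this once for every bracket $W$ of length $\ell$ is one \emph{round}. It maps
\[
\zeta \ \mapsto \ (I-\sigma^2G)\zeta+O(\sigma^3),\qquad G\zeta:=\sum_W\langle\zeta,\bar W\rangle\bar W.
\]
The operator $G$ is symmetric and positive semidefinite with range $\pi V_\ell$.

We define $\Pi_\ell(\delta,\varepsilon)$ as follows. If $\ell\ge2$, first run $\Pi_{\ell-1}(\delta,\tau^2)$, which prepares every $x$ with $|x|\le\delta$ and changes $\zeta$ by at most $\tau^2$. Then run $N:=\lceil\sigma^{-5/2}\rceil$ rounds. Since $I-\sigma^2G$ has norm at most $1$, the errors add up to $O(\sqrt\sigma)$, and $|\zeta|\le2$ holds at the start of every application of Step~2. As $\sigma\to0$, the operator $(I-\sigma^2G)^N\pi$ converges to $\pi_\ell$. The final state is prepared, so it lies within $\varepsilon\delta$ of $\pi_\ell x$ if $\sigma$ is small enough. The number of words from Step~1 depends only on $\sigma$. Therefore the cost is at most $C\delta^{1/\ell}$, and the word vanishes below a multiple of $\delta$.\qed

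\end{document}
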